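\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Local isometric embeddings of complex space forms]
{The least dimension of local isometric embeddings of the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The complex projective plane with the Fubini--Study metric is isometrically embedded in $\R^8$, and it has been known since 1985 that no open subset of it can be isometrically immersed into $\R^6$.
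In this paper we exclude the remaining space $\R^7$, so that the standard embedding has the least possible dimension, even locally.
More generally, we prove that a non-flat complex space form of complex dimension $n\geq 2$ has no local isometric immersion into $\R^{4n-1}$.
For $n=2$ the Gauss equation is solvable in this codimension, and the obstruction comes from its covariant derivative.
We factorize this derivative by the symbolic method, as Agaoka and Hashinaga did for hypersurfaces of $\R^4$, and study it on the projective space of symbols.
As an application, we determine the $4$-dimensional locally symmetric spaces that can be locally realized in $\R^7$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $m$.
The \textit{class number} of $M$ is the least integer $k$ such that every point has a neighborhood which can be isometrically embedded into the Euclidean space $\R^{m+k}$.
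All mappings in this paper are smooth, and the metric of the ambient space is positive definite.

To find the class number of a given space is a difficult problem, even if the space is symmetric.
For spaces of constant curvature the answer goes back to Cartan \cite{Car}.
Kobayashi \cite{Ko} gave canonical isometric embeddings of many compact symmetric spaces.
They realize the complex, quaternionic and Cayley projective planes in $\R^8$, $\R^{14}$ and $\R^{26}$, respectively.
Agaoka and Kaneda \cite{AK1} proved that the last two dimensions cannot be lowered, even locally.

The smallest of the three planes has resisted their method.
Agaoka \cite{A1} showed that no open subset of $\C P^2$ can be isometrically immersed into $\R^6$, so the class number of $\C P^2$ is $3$ or $4$.
As far as we know, this alternative has not been decided since then; the same two bounds appear in the more recent work of Dunajski and Tod \cite{DT}.
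The known lower bounds are obtained by showing that the Gauss equation has no solution.
But the Gauss equation of $\C P^2$ does have solutions in codimension $3$ (see \cite{A2} and Example~\ref{Ex_sol}), and hence no argument of this kind can exclude $\R^7$.

Our main theorem settles this problem.

\begin{thm}\label{MainTh}
Let $M$ be a K\"ahler manifold of complex dimension $n\geq 2$ with constant holomorphic sectional curvature $c\neq 0$.
Then no non-empty open subset of $M$ can be isometrically immersed into $\R^{4n-1}$.
\end{thm}

\begin{cor}\label{MainCor}
The class number of $\C P^2$ is $4$.
That is, the standard embedding into $\R^8$ has the least dimension among all local isometric embeddings of $\C P^2$ into Euclidean spaces.
\end{cor}

\noindent
No condition such as minimality or equivariance is imposed on the immersion.
For general $n$, the theorem improves the estimate of Agaoka and Kaneda \cite{AK2} for $\C P^n$ by two dimensions, and the estimate of Otsuki \cite{Ot} for the complex hyperbolic space $\C H^n$ by one.
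We claim sharpness only for $\C P^2$.

The plan of the proof is taken from the paper of Agaoka and Hashinaga \cite{AH} on hypersurfaces of $\R^4$.
They first solve the Gauss equation for the second fundamental form $\alpha$.
They then regard its covariant derivative, the \textit{derived Gauss equation}, as a linear system for $\beta=\nabla\alpha$, and handle this system by writing it as a product of symbols in the sense of classical invariant theory.
(For earlier uses of the derived Gauss equation as an obstruction, see Kaneda \cite{Ka} and Rivertz \cite{Ri}.)

For a $4$-dimensional submanifold of $\R^7$ the system has $60$ equations and $60$ unknowns, and $\alpha$ is no longer determined by the curvature.
The factorization, however, remains valid.
We regard the symbol of $\beta$ as a point of the complex projective $3$-space, and show that the problem can be localized at those points which come from complex shape operators of rank at most two.
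For $\C P^2$ there are at most four such points.
It follows that one normal component of $\beta$ vanishes.
This gives two total differential equations, whose integrability conditions contradict the curvature of $\C P^2$.

The paper is organized as follows.
In \S 2 we fix the notation and recall the known estimates.
In \S 3 we study the Gauss equation in codimension $2n-1$.
We show that it has no solution for $n\geq 3$, and describe its solutions for $n=2$.
In \S 4 we treat the derived Gauss equation and complete the proof of Theorem~\ref{MainTh}.
In \S 5 we apply the theorem to locally symmetric spaces of dimension four, and add a related result on hyperk\"ahler metrics.

\section{Basic facts and known results on complex space forms in the Euclidean spaces}

Let $M$ be isometrically immersed into a Euclidean space, with second fundamental form $\alpha$.
We fix a point of $M$, and denote by $V$ and $W$ the complexifications of the tangent space and of the normal space.
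All tensors are extended complex multilinearly.
Thus $W$ carries a non-degenerate symmetric bilinear form $\ip{\ }{\ }$, and $|\nu|^2:=\ip{\nu}{\bar\nu}$ is positive for $\nu\neq0$.
The sign $\perp$ always refers to this bilinear form.
For subspaces $P,Q\subset V$, we write $\alpha(P,Q)$ for the linear span of the values of $\alpha$ on $P\times Q$.

We put $R(A,B,C,D)=-g(R(A,B)C,D)$.
The \textit{Gauss equation} is
\begin{equation}\label{Gauss}
R(A,B,C,D)=\ip{\alpha(A,C)}{\alpha(B,D)}-\ip{\alpha(A,D)}{\alpha(B,C)}.
\end{equation}
The \textit{Codazzi equation} says that $\beta(A,B,C):=(\nabla_C\alpha)(A,B)$ is symmetric in its three arguments.
Differentiating \eqref{Gauss}, we obtain the \textit{derived Gauss equation}
\begin{equation}\label{dGauss}
\begin{split}
(\nabla_ER)(A,B,C,D)={}&\ip{\alpha(B,D)}{\beta(A,C,E)}+\ip{\alpha(A,C)}{\beta(B,D,E)}\\
&-\ip{\alpha(B,C)}{\beta(A,D,E)}-\ip{\alpha(A,D)}{\beta(B,C,E)}.
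\end{split}
\end{equation}

Now let $M$ be as in Theorem~\ref{MainTh}.
Then $\nabla R=0$.
We write $V=V'\oplus V''$ for the decomposition into vectors of type $(1,0)$ and $(0,1)$, which is preserved by $\nabla$.
The letters $X,Y,X_i,Y_i$ are reserved for elements of $V'$, and we put $|X|^2=g(X,\bar X)$.
The value $R(A,B,C,D)$ is zero if $A,B$ are of the same type or if $C,D$ are of the same type, and
\begin{equation}\label{curv}
R(X_1,\bar Y_1,X_2,\bar Y_2)=-\frac c2\{g(X_1,\bar Y_1)g(X_2,\bar Y_2)+g(X_1,\bar Y_2)g(X_2,\bar Y_1)\}.
\end{equation}
Hence the Gauss equation amounts to the two identities
\begin{gather}
\ip{\alpha(X,A)}{\alpha(Y,B)}=\ip{\alpha(Y,A)}{\alpha(X,B)}\qquad(A,B\in V),\label{G1}\\
\ip{\alpha(X_1,\bar Y_1)}{\alpha(X_2,\bar Y_2)}-\ip{\alpha(X_1,X_2)}{\alpha(\bar Y_1,\bar Y_2)}=-R(X_1,\bar Y_1,X_2,\bar Y_2).\label{G2}
\end{gather}
This splitting by types is standard for K\"ahler submanifolds of Euclidean spaces (cf.\ \cite{FHZ}).
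As a special case of \eqref{G2} we have
\begin{equation}\label{G3}
|\alpha(X,\bar Y)|^2-|\alpha(X,Y)|^2=\frac c2\{|X|^2|Y|^2+|g(X,\bar Y)|^2\}.
\end{equation}
Therefore, for non-zero $X$ and $Y$,
\begin{equation}\label{nonsing}
\alpha(X,\bar Y)\neq0\quad\text{if }c>0,\qquad\qquad \alpha(X,Y)\neq0\quad\text{if }c<0.
\end{equation}

We collect the earlier results on our problem.

\begin{thm}\label{Known}
$(1)$ {\rm (\cite{Ko})} $\C P^n$ can be isometrically embedded into $\R^{n(n+2)}$.

$(2)$ {\rm (\cite{A1})} $\C P^2$ has no local isometric immersion into $\R^6$.

$(3)$ {\rm (\cite{AK2})} $\C P^n$ has no local isometric immersion into $\R^{4n-3}$.

$(4)$ {\rm (\cite{Ot})} An $m$-dimensional manifold of negative sectional curvature has no local isometric immersion into $\R^{2m-2}$.
In particular, $\C H^n$ has none into $\R^{4n-2}$.
\end{thm}

\noindent
Corollary~\ref{MainCor} follows from (1) and Theorem~\ref{MainTh}.
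We shall not use (2), (3) or (4).

\section{Solutions of the Gauss equation}

This section is purely algebraic.
We assume that $n\geq2$, $c\neq0$, $\dim W=2n-1$, and that $\alpha$ is the complexification of a real solution of the Gauss equation for the curvature \eqref{curv}.

\subsection{A common null vector}
A classical theorem of Hopf \cite{Ho} says that the values of a complex bilinear map on $\C^d\times\C^d$ without zero divisors span a space of dimension at least $2d-1$.
We need the following refinement.

\begin{lem}\label{Lem_Hopf}
Let $P,Q$ be complex vector spaces of dimension $d\geq2$, and let $b$ be a linear map defined on $P\otimes Q$ whose kernel contains no tensor of rank one.
Then $\dim b(\Pi\otimes Q)\geq 2d-1$ for some $2$-dimensional subspace $\Pi\subset P$.
\end{lem}

\begin{proof}
Let $\Sigma\subset\PP(\ker b)$ be the closed set of tensors of rank at most two.
All of them have rank exactly two.
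So there is a morphism from $\Sigma$ to the Grassmannian of planes in $P$, whose fiber over $\Pi$ is $\PP(\ker b\cap(\Pi\otimes Q))$.
If the lemma is false, every fiber has dimension at least one, and $\dim\Sigma\geq(2d-4)+1$.

Let $S\subset\PP(P\otimes Q)$ be the Segre variety of tensors of rank one, of dimension $2d-2$.
The linear projection given by $b$ has its center outside $S$, and hence it is a finite morphism on $S$.
So the set $\Gamma$ of pairs of distinct points of $S$ with the same image has dimension at most $2d-2$.
The line through such a pair meets $\PP(\ker b)$ in exactly one point, and this defines a morphism $\Gamma\to\Sigma$.
Each point of $\Sigma$ lies in a $3$-space $\PP(\Pi\otimes\Pi')$, where $\Pi,\Pi'$ are planes.
This $3$-space meets $S$ in a smooth quadric which does not contain the point, and a general line in it through the point meets the quadric in two distinct points.
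Hence every fiber of $\Gamma\to\Sigma$ has dimension at least two.
This gives $\dim\Sigma\leq2d-4$, a contradiction.
\end{proof}

\begin{prop}\label{Prop_null}
There exists a non-zero vector $Z\in V$ such that $\alpha(Z,X)=0$ for all $X\in V'$.
\end{prop}

\begin{proof}
By \eqref{nonsing} we can apply Lemma~\ref{Lem_Hopf} to the restriction of $\alpha$ to $V'\otimes V''$ if $c>0$, and to $V'\otimes V'$ if $c<0$.
In both cases we get a plane $\Pi\subset V'$ with $\alpha(\Pi,V)=W$.
Let $X_1,X_2$ be a basis of $\Pi$, and let $L$ and $U$ be the kernel and the image of $\alpha(X_1,\cdot):V\to W$.
By \eqref{G1} we have $\alpha(X_2,L)\subset U^\perp$.
Since
$$
\dim L=2n-\dim U>2n-1-\dim U=\dim U^\perp,
$$
there is a non-zero $Z\in L$ with $\alpha(X_2,Z)=0$.
Then \eqref{G1} gives
$$
\ip{\alpha(X,Z)}{\alpha(X_i,B)}=\ip{\alpha(X_i,Z)}{\alpha(X,B)}=0
$$
for all $X\in V'$ and $B\in V$.
The vectors $\alpha(X_i,B)$ span $W$, and hence $\alpha(X,Z)=0$.
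\end{proof}

\noindent
The inclusion $\alpha(X_2,L)\subset U^\perp$ is a familiar device from Moore's theory of flat bilinear forms \cite{Mo}.
We call a vector $Z$ as in Proposition~\ref{Prop_null} a \textit{common null vector}.
For such a vector, \eqref{Gauss} gives
\begin{equation}\label{Zformula}
\ip{\alpha(Z,\bar Y)}{\alpha(X,A)}=-R(Z,A,X,\bar Y)\qquad(A\in V).
\end{equation}

\subsection{Normal forms}
We put
$$
\tau:=\dim\alpha(V',V'').
$$
In case $n=2$, we call a basis $u,w$ of $V'$ \textit{admissible} if
$$
|u|^2=1,\qquad |w|^2=2,\qquad g(u,\bar w)=0.
$$

\begin{prop}\label{Prop_I}
Assume that there is a common null vector $Z\notin V''$.
Then $n=2$ and $\tau=3$.
After rescaling $Z$, we can write
$$
Z=u-p\,\bar w-q\,\bar u\qquad(p,q\in\C)
$$
in an admissible basis $u,w$.
Put
\begin{gather*}
\nu_+=\alpha(u,\bar w),\qquad\nu_0=\alpha(u,\bar u),\qquad\nu_-=\alpha(w,\bar u),\\
\zeta=\alpha(Z,\bar u),\qquad\rho=\alpha(Z,\bar w).
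\end{gather*}
Then the following statements hold.

$(1)$ $(\nu_+,\nu_0,\nu_-)$ is a basis of $W$, and its dual basis is $c^{-1}(\bar\rho,\zeta,\rho)$.
The vector $\zeta$ is real.

$(2)$ The kernel of $\alpha:V'\otimes V''\to W$ is spanned by $\varepsilon=u\otimes\bar u-w\otimes\bar w$.

$(3)$ $\ip{\zeta}{\alpha(u,w)}=cp$ and $\ip{\zeta}{\alpha(w,w)}=0$.

$(4)$ $(p,q)\neq(0,0)$.

$(5)$ Every common null vector is a multiple of $Z$.
\end{prop}

\begin{proof}
We rescale $Z$ so that its $V'$-component $u$ has length one.
We complete $u$ to an orthogonal basis $u,w_2,\dots,w_n$ of the Hermitian space $V'$ with $|w_i|^2=2$, and put $\zeta=\alpha(Z,\bar u)$, $\rho_i=\alpha(Z,\bar w_i)$.
From \eqref{Zformula}, \eqref{curv} and complex conjugation we obtain
\begin{equation}\label{pairing}
\begin{split}
\ip{\zeta}{\alpha(X,\bar Y)}&=\frac c2\{g(X,\bar Y)+g(X,\bar u)g(u,\bar Y)\},\\
\ip{\rho_i}{\alpha(X,\bar Y)}&=\frac c2\,g(X,\bar w_i)g(u,\bar Y),\\
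\ip{\bar\rho_i}{\alpha(X,\bar Y)}&=\frac c2\,g(X,\bar u)g(w_i,\bar Y).
\end{split}
\end{equation}
Thus the matrix of products of the $2n-1$ vectors $\bar\rho_i,\zeta,\rho_i$ with the $2n-1$ vectors $\alpha(u,\bar w_i),\alpha(u,\bar u),\alpha(w_i,\bar u)$ is $c$ times the identity matrix.
Both families are therefore bases of $W$.
Comparing the products with the first basis by means of \eqref{pairing}, we find
\begin{equation}\label{ww}
\alpha(w_i,\bar w_j)=\delta_{ij}\,\alpha(u,\bar u).
\end{equation}
If $n\geq3$, then \eqref{ww} and \eqref{G1} give
$$
|\alpha(u,\bar u)|^2=\ip{\alpha(w_2,\bar w_2)}{\alpha(w_3,\bar w_3)}=\ip{\alpha(w_3,\bar w_2)}{\alpha(w_2,\bar w_3)}=0,
$$
which is impossible for a member of a basis.
Hence $n=2$ and $\tau=3$.

We put $w=w_2$.
Since $\bar\nu_0=\nu_0$ and $\bar\nu_\pm=\nu_\mp$, the vectors $\zeta$ and $\bar\zeta$ have the same products with $\nu_+,\nu_0,\nu_-$.
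This completes the proof of (1), and (2) follows from \eqref{ww}.

The equality $\alpha(Z,w)=0$ means $\alpha(u,w)=p\nu_0+q\nu_-$, which gives the first part of (3).
By \eqref{Zformula} we have $\ip{\zeta}{\alpha(w,w)}=-R(Z,w,w,\bar u)$, and this is zero because $g(w,\bar u)=0$.

If $p=q=0$, then $\zeta=\nu_0$, and $c=|\nu_0|^2>0$ by (1).
But \eqref{G3} with $X=Y=w$ gives $|\nu_0|^2\geq4c$.
This proves (4).

By (2), no common null vector lies in $V''$.
So if (5) is false, every non-zero element of $V'$ is the $V'$-component of a common null vector.
We may then apply \eqref{ww} to the admissible basis $w/\sqrt2,\ \sqrt2\,u$, and get $2\nu_0=\nu_0/2$, a contradiction.
\end{proof}

\begin{prop}\label{Prop_II}
Assume that there is a common null vector $\bar w\in V''$.
Then $c<0$, $n=2$, $\tau\leq1$ and $\alpha(V',V')=W$.
Assume further that $\tau=1$.
Rescale $w$, complete it to an admissible basis $u,w$, and put
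$$
h=\alpha(u,\bar u),\qquad a=\alpha(u,w),\qquad b=\alpha(w,w).
$$
Then $\alpha(V',V'')=\C h$, $\alpha(u,u)\in\C h$, and
$$
\ip{h}{a}=\ip{h}{b}=\ip{a}{a}=\ip{b}{b}=0,\qquad\ip{a}{b}\neq0.
$$
\end{prop}

\begin{proof}
By \eqref{nonsing} we have $c<0$, and then $\alpha(\bar w,V'')$ has dimension $n$.
From \eqref{G2} we get
\begin{equation}\label{wformula}
\ip{\alpha(X_1,X_2)}{\alpha(\bar w,\bar Y)}=-\frac c2\{g(X_1,\bar w)g(X_2,\bar Y)+g(X_1,\bar Y)g(X_2,\bar w)\}.
\end{equation}
Put $P=\{X\in V'\mid g(X,\bar w)=0\}$.
By \eqref{wformula}, $\alpha(P,P)$ is contained in $\alpha(\bar w,V'')^\perp$, which has dimension $n-1$.
If $n\geq3$, then \eqref{nonsing} and Lemma~\ref{Lem_Hopf} give $\dim\alpha(P,P)\geq2n-3>n-1$.
Hence $n=2$.
The same lemma shows that $\alpha(V',V')=W$.
Since $\alpha(V',\bar w)=0$ and, by conjugation, $\alpha(w,V'')=0$, the space $\alpha(V',V'')$ is spanned by the real vector $h$.

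Now assume $h\neq0$.
By \eqref{G1} we have $\ip{h}{\alpha(w,B)}=\ip{\alpha(w,\bar u)}{\alpha(u,B)}=0$.
So $a,b$ form a basis of the non-degenerate plane $h^\perp$, and so do $\bar a,\bar b$.
By \eqref{wformula}, $\alpha(u,u)$ is orthogonal to $\bar a$ and $\bar b$, and hence it lies in $\C h$.
Then \eqref{G1} gives $\ip aa=\ip{\alpha(u,u)}{b}=0$.
Consequently, the orthogonal complement of $\bar a$ in $h^\perp$ is $\C\bar a$.
As $\ip{b}{\bar a}=0$ by \eqref{wformula}, the vector $b$ is a non-zero multiple of $\bar a$.
This gives $\ip bb=0$ and $\ip ab\neq0$.
\end{proof}

The three propositions above yield the following.

\begin{cor}\label{Cor_Gauss}
If $n\geq3$, the Gauss equation has no solution in codimension $2n-1$.
If $n=2$, every solution in codimension $3$ has $\tau=3$, $1$ or $0$.
It is described by Proposition~\ref{Prop_I} in the first case and by Proposition~\ref{Prop_II} in the other two.
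\end{cor}

\subsection{Shape operators of low rank}
In this subsection we assume $n=2$ and $\tau=3$, and use the notation of Proposition~\ref{Prop_I}.
For $\nu\in W$ we consider the symmetric bilinear form $\alpha_\nu=\ip{\nu}{\alpha(\cdot,\cdot)}$ on $V$, and denote its kernel by $K_\nu$.

\begin{lem}\label{Lem_types}
If $\nu\neq0$, then $K_\nu\cap V'=0$ or $K_\nu\cap V''=0$.
\end{lem}

\begin{proof}
Suppose that $K_\nu$ contains non-zero vectors $X\in V'$ and $\bar Y\in V''$.
Then $\alpha(X,V)$ and $\alpha(V,\bar Y)$ lie in the plane $\nu^\perp$.
By Proposition~\ref{Prop_I} (2), the spaces $\alpha(X,V'')$ and $\alpha(V',\bar Y)$ are $2$-dimensional, so both are equal to $\nu^\perp$.
Hence there exist $A\in w+V''$ and $B\in\bar w+V'$ such that
$$
\alpha(X,A)=\alpha(B,\bar Y)=0.
$$
We define a linear form $\ell$ on $V'\otimes V''$ by
$$
\ell(X_1\otimes\bar Y_1)=\ip{\alpha(X_1,A)}{\alpha(B,\bar Y_1)}.
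$$
It vanishes on the $3$-dimensional space $X\otimes V''+V'\otimes\bar Y$.
This space contains $\varepsilon$, because $\alpha$ maps it into the plane $\nu^\perp$.
Thus $\ell(\varepsilon)=0$.

On the other hand, the Gauss equation gives
$$
\ell(X_1\otimes\bar Y_1)=R(X_1,B,A,\bar Y_1)+\ip{\alpha(X_1,\bar Y_1)}{\alpha(B,A)},
$$
and $R(X_1,B,A,\bar Y_1)=R(X_1,\bar w,w,\bar Y_1)$ by reason of type.
Since $\alpha(\varepsilon)=0$, we obtain
$$
\ell(\varepsilon)=R(u,\bar w,w,\bar u)-R(w,\bar w,w,\bar w)=-c+4c\neq0.
$$
This is a contradiction.
\end{proof}

\begin{prop}\label{Prop_rank}
Assume that $\nu\neq0$ and that $\alpha_\nu$ has rank at most two.
Then $\nu$ is a multiple of $\nu_+$ or $\nu_-$, the rank is exactly two, and
$$
\zeta\in\nu^\perp=\alpha(K_\nu,K_\nu).
$$
\end{prop}

\begin{proof}
The statement is invariant under conjugation, since $\zeta$ is real.
So by Lemma~\ref{Lem_types} we may assume $K_\nu\cap V'=0$.
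As $\dim K_\nu\geq2$, we have $V=K_\nu\oplus V'$, and the rank is two.
The linear form $\alpha_\nu(Z,\cdot)$ vanishes on both summands, which means $Z\in K_\nu$.
Therefore
$$
\nu^\perp\supset\alpha(K_\nu,K_\nu)\supset\alpha(Z,K_\nu)=\alpha(Z,V)=\C\zeta\oplus\C\rho=\nu_+{}^\perp.
$$
Both ends have dimension two, and so all these spaces coincide.
\end{proof}

\begin{exam}\label{Ex_sol}
Let $c=1$.
Take a basis $\nu_+,\nu_0=\bar\nu_0,\nu_-=\bar\nu_+$ of $W$ with $\ip{\nu_0}{\nu_0}=\ip{\nu_+}{\nu_-}=4$, the other products being zero.
In an admissible basis, we define a real symmetric tensor $\alpha$ by
\begin{gather*}
\alpha(u,\bar u)=\alpha(w,\bar w)=\nu_0,\qquad\alpha(u,\bar w)=\nu_+,\\
\alpha(u,u)=\tfrac{\sqrt3}{2}\,\nu_0,\qquad\alpha(u,w)=\tfrac{\sqrt3}{2}\,\nu_-,\qquad\alpha(w,w)=0.
\end{gather*}
Substitution shows that \eqref{G1} and \eqref{G2} hold.
Here $(p,q)=(0,\sqrt3/2)$, and $\alpha_{\nu_\pm}$ have rank two.
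Thus the Gauss equation of $\C P^2$ is solvable in codimension $3$, and the situation of Proposition~\ref{Prop_rank} really occurs.
\end{exam}

\section{Proof of the main theorem}

By Corollary~\ref{Cor_Gauss}, only the case $n=2$ remains.
From now on $\dim V=4$ and $\dim W=3$.
We proceed in four steps.

\medskip
\noindent
(A) We give a criterion for a normal component of $\beta$ to vanish.
It holds for any locally symmetric $4$-dimensional submanifold of $\R^7$ (Proposition~\ref{Prop_local}).

\medskip
\noindent
(B) In case $\tau=3$, we deduce that $\ip{\zeta}{\beta}=0$ (Proposition~\ref{Prop_zeta}).

\medskip
\noindent
(C) We show that this equality cannot hold on an open set (Proposition~\ref{Prop_3}).

\medskip
\noindent
(D) We exclude the cases $\tau=1$ and $\tau=0$, which arise only for $c<0$ (Proposition~\ref{Prop_10}).

\subsection{Symbolic method for the derived Gauss equation}
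In this subsection $\alpha:S^2V\to W$ and $\beta:S^3V\to W$ are arbitrary linear maps.
We introduce a variable $\xi\in V^*$, the \textit{symbol} of $\beta$, and regard $W\otimes S^3V$ as the space of $W$-valued cubic forms in $\xi$.
Such a form is restored to a number by the linear functional
$$
\widehat\beta\bigl(\xi(A)\xi(B)\xi(C)\,\nu\bigr)=\ip{\nu}{\beta(A,B,C)}.
$$
This rule is well defined precisely because $\beta$ is symmetric.
We put
$$
[AB]=\xi(A)B-\xi(B)A.
$$
Expanding the brackets, we see that the derived Gauss equation \eqref{dGauss} with $\nabla R=0$ takes the form
\begin{equation}\label{symb}
\widehat\beta\bigl(\alpha([AB],[CD])\,\xi(E)\bigr)=0\qquad(A,B,C,D,E\in V).
\end{equation}
This is the vector valued version of the factorization
$\nabla_mR_{ijkl}=(\alpha\wedge\beta)_{ij}(\alpha\wedge\beta)_{kl}\beta_m$
in \cite[\S 3.3]{AH}.

Our task is to decide which cubic forms are linear combinations of those in \eqref{symb}.
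Note that $[AB]$ lies in the hyperplane $\ker\xi$.
So let $\PP\cong\C P^3$ be the space of lines in $V^*$, and let $\mathcal H$ be the algebraic vector bundle on $\PP$ with fiber $\ker\xi$ at $[\xi]$.
It is the kernel of the evaluation map $V\otimes\OO\to\OO(1)$.
We put $\EE=S^2\mathcal H$.
This bundle has rank $6$, and $\alpha$ induces a homomorphism
$$
\sigma:\EE\longrightarrow W\otimes\OO.
$$
A point $[\xi]$ is called \textit{characteristic} if $\sigma$ is not surjective there.
This means that $\alpha_\nu$ vanishes on $\ker\xi\times\ker\xi$ for some $\nu\neq0$, or equivalently, that
\begin{equation}\label{char}
\alpha_\nu=\xi\otimes\eta+\eta\otimes\xi
\end{equation}
for some $\nu\neq0$ and $\eta\in V^*$.
These points form the complex characteristic variety of the isometric embedding system, studied by Berger, Bryant and Griffiths \cite{BBG}.

\begin{prop}\label{Prop_local}
Assume that $\alpha$ has only finitely many characteristic points.
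Let $\mu\in W$, and assume that each characteristic point has a Zariski neighborhood on which $\mu=\sigma(s)$ for some regular section $s$ of $\EE$.
Then every solution $\beta$ of \eqref{symb} satisfies $\ip{\mu}{\beta(A,B,C)}=0$ for all $A,B,C\in V$.
\end{prop}

For the proof we prepare two lemmas.

\begin{lem}\label{Lem_sections}
The space $H^0(\PP,\EE(3))$ is spanned by the sections $[AB]\cdot[CD]\,\xi(E)$.
\end{lem}

\begin{proof}
An element of $S^2V$ lies in $S^2(\ker\xi)$ if and only if its contraction with $\xi$ is zero.
Hence $H^0(\EE(3))$ is the kernel of the $GL(V)$-equivariant map
$$
S^2V\otimes S^3V\longrightarrow V\otimes S^4V,\qquad AB\otimes F\longmapsto A\otimes BF+B\otimes AF.
$$
Let $S_\lambda$ denote the irreducible $GL(V)$-module attached to a partition $\lambda$.
By Pieri's formula, the source is $S_5\oplus S_{41}\oplus S_{32}$ and the target is $S_5\oplus S_{41}$.
For independent $A,B$, the image contains $A\otimes A^4$, which generates $S_5$, and $A\otimes A^3B$, which does not lie in $S_5$.
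So the map is surjective, and its kernel is the irreducible module $S_{32}$.
The given sections span a non-zero submodule of it.
\end{proof}

We call a sheaf on $\PP$ \textit{acyclic} if all of its cohomology groups vanish, including $H^0$.

\begin{lem}\label{Lem_acyclic}
The bundles $(\wedge^k\EE)(3)$ are acyclic for $k=4,5,6$.
\end{lem}

\begin{proof}
We have $\det\mathcal H=\OO(-1)$ and $\det\EE=(\det\mathcal H)^{\otimes4}=\OO(-4)$.
Hence
$$
(\wedge^{6-i}\EE)(3)\cong(\wedge^i\EE^*)(-1),
$$
and this is a direct summand of $(\EE^*)^{\otimes i}(-1)$.
It suffices to show that $(\EE^*)^{\otimes i}(-j)$ is acyclic for $i=0,1,2$ and $1\leq j\leq3-i$.
For $i=0$ this is the standard fact that $\OO(-1)$, $\OO(-2)$, $\OO(-3)$ are acyclic on $\C P^3$.
Restriction of quadratic forms to $\ker\xi$ gives an exact sequence
$$
0\longrightarrow V^*\otimes\OO(-1)\longrightarrow S^2V^*\otimes\OO\longrightarrow\EE^*\longrightarrow0.
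$$
Tensoring it with $(\EE^*)^{\otimes(i-1)}(-j)$, we obtain the assertion by induction on $i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_local}]
We use the Buchsbaum--Rim complex (\cite[\S A2.6]{Ei}, \cite[Appendix B.2]{La}).
For a homomorphism $\sigma$ from a bundle $\EE$ of rank $6$ to a trivial bundle of rank $3$, it is a complex
$$
0\to(\wedge^6\EE)^{\oplus6}\to(\wedge^5\EE)^{\oplus3}\to\wedge^4\EE\to\EE\xrightarrow{\ \sigma\ }W\otimes\OO\to0,
$$
which is exact at every point where $\sigma$ is surjective.
We tensor it with $\OO(3)$ and denote the terms by $\mathcal C_4,\dots,\mathcal C_0$.
Let $\mathcal Z_i$ and $\mathcal B_i$ be the sheaves of cycles and of boundaries in $\mathcal C_i$.

The quotient $\mathcal Z_i/\mathcal B_i$ has finite support.
Hence $H^i(\mathcal B_i)\to H^i(\mathcal Z_i)$ is surjective for $i\geq1$.
By Lemma~\ref{Lem_acyclic}, the sheaves $\mathcal C_2,\mathcal C_3,\mathcal C_4$ are acyclic.
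So the exact sequences $0\to\mathcal Z_{i+1}\to\mathcal C_{i+1}\to\mathcal B_i\to0$ give
$$
H^i(\mathcal B_i)\cong H^{i+1}(\mathcal Z_{i+1})\qquad(i=1,2,3).
$$
Starting from $H^4(\mathcal Z_4)=0$, which holds because $\dim\PP=3$, we get successively $H^3(\mathcal Z_3)=0$, $H^2(\mathcal Z_2)=0$ and $H^1(\mathcal Z_1)=0$.
It follows that
$$
\sigma:H^0(\EE(3))\longrightarrow H^0(\mathcal B_0)
$$
is surjective.

The constant section $\mu$ belongs to the image sheaf of $\sigma$.
This is assumed at the characteristic points, and is automatic at the other points.
Thus $\xi(A)\xi(B)\xi(C)\,\mu$ is a global section of $\mathcal B_0$, and so it lies in $\sigma(H^0(\EE(3)))$.
By Lemma~\ref{Lem_sections} it is a linear combination of the cubic forms in \eqref{symb}, and $\widehat\beta$ annihilates it.
\end{proof}

\begin{rem}
(1) The use of a complex that is exact only outside a small set is a technique of Gruson, Lazarsfeld and Peskine \cite{GLP}; see also \cite[Appendix B]{La}.

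(2) Both $S_{32}$ and $W\otimes S^3V$ have dimension $60$.
Proposition~\ref{Prop_local} shows in particular that this square system is non-singular whenever no $\alpha_\nu$ with $\nu\neq0$ has rank at most two.
In that case $\nabla\alpha$ is determined by $\alpha$ and $\nabla R$.
This is a counterpart in codimension $3$ of the unique solvability of the derived Gauss equation proved in \cite[\S 4.1]{AH}.
\end{rem}

\subsection{A vanishing component of $\nabla\alpha$}
We return to the solutions of the Gauss equation found in \S 3.

\begin{prop}\label{Prop_zeta}
Let $\alpha$ and $\zeta$ be as in Proposition~\ref{Prop_I}.
Then every solution $\beta$ of \eqref{symb} satisfies $\ip{\zeta}{\beta(A,B,C)}=0$ for all $A,B,C\in V$.
\end{prop}

\begin{proof}
We verify the assumptions of Proposition~\ref{Prop_local} for $\mu=\zeta$.
Let $[\xi]$ be characteristic, and take $\nu,\eta$ as in \eqref{char}.
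By Proposition~\ref{Prop_rank}, $\xi$ is a linear factor of one of the two non-zero quadratic forms $\alpha_{\nu_\pm}$.
Hence there are at most four characteristic points.
The same proposition shows that $\xi,\eta$ are independent, so that $K_\nu=\ker\xi\cap\ker\eta$.

On $\PP\setminus\{[\eta]\}$, let $\mathcal K\subset\mathcal H$ be the subbundle of rank two whose fiber at $[\xi']$ is $\ker\xi'\cap\ker\eta$.
By \eqref{char}, $\alpha_\nu$ vanishes on $\ker\eta\times\ker\eta$.
So $\sigma$ restricts to a homomorphism
$$
S^2\mathcal K\longrightarrow\nu^\perp\otimes\OO.
$$
Its image at $[\xi]$ is $\alpha(K_\nu,K_\nu)=\nu^\perp$.
Being surjective at $[\xi]$, it has a regular right inverse on a neighborhood of $[\xi]$.
Since $\zeta\in\nu^\perp$, this provides the required section.
\end{proof}

\subsection{The integrability condition}
Let $u,w$ be a local admissible frame field on $M$.
The Levi-Civita connection is given by
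\begin{equation}\label{conn}
\nabla u=\theta_1u+\phi\,w,\qquad\nabla w=-2\bar\phi\,u+\theta_2w,
\end{equation}
where $\theta_1,\theta_2$ are purely imaginary $1$-forms and $\phi$ is a complex $1$-form.
The $w$-component of $R(\cdot,\cdot)u$ is the $2$-form
$$
\Omega=d\phi-(\theta_1-\theta_2)\wedge\phi.
$$

\begin{lem}\label{Lem_Omega}
At no point is $\Omega$ a complex multiple of a real $2$-form.
In particular, $\phi$ does not vanish identically on any non-empty open set.
\end{lem}

\begin{proof}
We have $2\Omega(A,B)=-R(A,B,u,\bar w)$.
So \eqref{curv} gives $\Omega(w,\bar u)=c/2$ and $\Omega(\bar w,u)=0$.
For a multiple of a real form, these two numbers would have the same absolute value.
\end{proof}

\begin{prop}\label{Prop_3}
There is no isometric immersion of a non-empty open subset of $M$ into $\R^7$ with $\tau=3$ everywhere.
\end{prop}

\begin{proof}
Suppose that there is one.
By Proposition~\ref{Prop_I} (5), the smooth bundle map $A\mapsto\alpha(A,\cdot)|_{V'}$ has a kernel of constant dimension one.
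Hence $Z,u,w,p,q$ can be chosen smoothly on a smaller open set.
We differentiate the equality $\alpha(Z,X)=0$, where $X$ is a vector field of type $(1,0)$.
Since $\nabla X$ is again of type $(1,0)$, we get $\beta(Z,X,\cdot)+\alpha(\nabla Z,X)=0$.
By Proposition~\ref{Prop_zeta}, it follows that
\begin{equation}\label{key}
\ip{\zeta}{\alpha(\nabla Z-\theta_1Z,\,X)}=0\qquad(X\in V').
\end{equation}
From $Z=u-p\bar w-q\bar u$ and \eqref{conn} we have
$$
\nabla Z-\theta_1Z=\phi\,w-\psi_1\bar w-\psi_2\bar u,
$$
where
$$
\psi_1=dp-p(\theta_1+\theta_2)+q\bar\phi,\qquad\psi_2=dq-2q\theta_1-2p\phi.
$$
We put $X=w$ and $X=u$ in \eqref{key}, and use Proposition~\ref{Prop_I} (1)--(3).
The results are $-c\psi_1=0$ and $c(p\phi-\psi_2)=0$, respectively.
Therefore
\begin{equation}\label{total}
dp=p(\theta_1+\theta_2)-q\bar\phi,\qquad dq=2q\theta_1+3p\phi.
\end{equation}
Taking the exterior derivatives and substituting \eqref{total} again, we obtain
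$$
q\,\overline\Omega=p\,\{d\theta_1+d\theta_2-3\phi\wedge\bar\phi\},\qquad
3p\,\Omega=-q\,\{2d\theta_1+3\phi\wedge\bar\phi\}.
$$
The two forms in braces are purely imaginary.
By Proposition~\ref{Prop_I} (4), at each point one of $p,q$ is non-zero.
In either case $\Omega$ is a complex multiple of a real $2$-form at that point, which contradicts Lemma~\ref{Lem_Omega}.
\end{proof}

\noindent
For $c>0$ we always have $\tau=3$.
So Corollary~\ref{MainCor} is already proved at this stage.

\subsection{The degenerate cases}

\begin{prop}\label{Prop_10}
There is no isometric immersion of a non-empty open subset of $M$ into $\R^7$ with $\tau=1$ everywhere, nor one with $\tau=0$ everywhere.
\end{prop}

\begin{proof}
First assume $\tau=1$.
The vectors $w\in V'$ with $\alpha(w,V'')=0$ form a smooth line bundle.
So we can choose $u,w,h,a,b$ in Proposition~\ref{Prop_II} smoothly.
Differentiating $\alpha(w,\bar Y)=0$ in a direction $X\in V'$ and using the Codazzi equation, we get
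$$
\beta(X,w,\bar Y)=-\alpha(\nabla_Xw,\bar Y)\in\C h.
$$
Since $\alpha(u,u)\in\C h$ as well, the normal connection satisfies
\begin{align*}
\nabla^\perp_{\bar Y}a&\equiv(\theta_1+\theta_2)(\bar Y)\,a+\phi(\bar Y)\,b,\\
\nabla^\perp_{\bar Y}b&\equiv-4\bar\phi(\bar Y)\,a+2\theta_2(\bar Y)\,b
\end{align*}
modulo $h$.
Now we differentiate $\ip aa=\ip bb=0$ in the direction $\bar Y$.
As $\ip ab\neq0$, we obtain $\phi(\bar Y)=\bar\phi(\bar Y)=0$ for all $Y\in V'$.
Thus $\phi=0$, which contradicts Lemma~\ref{Lem_Omega}.

Next assume $\tau=0$.
Then $\beta(X,\bar Y,A)=0$ for all $A\in V$, and \eqref{dGauss} gives
$$
\ip{\alpha(\bar Y_1,\bar Y_2)}{\beta(X_1,X_2,X_3)}=0.
$$
By Proposition~\ref{Prop_II} we have $\alpha(V',V')=\alpha(V'',V'')=W$.
Hence $\beta=0$, and
$$
\Phi(X_1,X_2,X_3,X_4)=\ip{\alpha(X_1,X_2)}{\alpha(X_3,X_4)}
$$
is a non-zero parallel tensor on the bundle of $(1,0)$-vectors.
By the Ricci identity, every curvature transformation annihilates $\Phi$.
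But for a unitary basis $e_1,e_2$ of $V'$, the transformation $\sum_iR(e_i,\bar e_i)$ acts on $V'$ as the scalar $3c/2$, and so it maps $\Phi$ to $-6c\,\Phi\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainTh}]
Suppose that a non-empty open subset of $M$ is isometrically immersed into $\R^{4n-1}$.
The codimension is $2n-1$.
By Corollary~\ref{Cor_Gauss} we have $n=2$, and $\tau$ takes only the values $0,1,3$.
Since $\tau$ is the rank of a smooth bundle map, the set where it attains its maximum is open and non-empty.
On this set we get a contradiction to Proposition~\ref{Prop_3} or Proposition~\ref{Prop_10}.
\end{proof}

\begin{rem}
The class numbers of $\C P^n$ $(n\geq3)$ and of $\C H^n$ $(n\geq2)$ are not determined here.
Theorem~\ref{MainTh} says that they are at least $2n$.
Our arguments use the positivity of the ambient metric, and give no statement for pseudo-Euclidean spaces, which are also admitted in \cite{DT}.
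\end{rem}

\section{Applications}

\subsection{Locally symmetric spaces of dimension four}
Every space of constant curvature of dimension $k$ can be locally isometrically embedded into $\R^{2k-1}$ (see \cite{Car} for negative curvature).
Theorem~\ref{MainTh} shows that this fails for all non-flat complex space forms of real dimension $k\geq4$.
In dimension four they are the only locally symmetric exceptions.

\begin{thm}\label{Appl1}
A connected $4$-dimensional locally symmetric Riemannian manifold can be locally isometrically embedded into $\R^7$ if and only if it is locally homothetic neither to $\C P^2$ nor to $\C H^2$.
\end{thm}

\begin{proof}
The two spaces are excluded by Theorem~\ref{MainTh}.
By the classification of symmetric spaces, any other one is locally a product of spaces of constant curvature, of dimensions $k_i$ with $\sum k_i=4$.
The product of local embeddings of the factors lies in a Euclidean space of dimension $\sum(2k_i-1)\leq7$.
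\end{proof}

Since a round $6$-sphere lies in $\R^7$, it also follows that no open subset of $\C P^2$ can be isometrically immersed into a $6$-sphere of any radius.
Thus the standard embedding, whose image lies in a $7$-sphere, has the least dimension among embeddings into spheres, too.

\subsection{Hyperk\"ahler metrics}
Besides $\C P^2$, Dunajski and Tod \cite{DT} left the same alternative between codimension $3$ and $4$ for the Eguchi--Hanson and Taub--NUT metrics.
For a positive definite ambient metric, codimension $3$ can again be excluded by finding a null vector of $\alpha$.
Here three complex structures are available, and the Gauss equation suffices.

\begin{prop}\label{Appl2}
A $4$-dimensional hyperk\"ahler manifold isometrically immersed into $\R^7$ is flat.
\end{prop}

\begin{proof}
Let $T$ be a real tangent space, with complex structures $I,J,K$, and let $A_1,A_2,A_3$ be the shape operators of an orthonormal normal basis.
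Each $R(x,y)$ commutes with $I,J,K$.
So $IR(x,y)$ anticommutes with $J$, and has trace zero.
By the Gauss equation this means
$$
\sum_{i=1}^3g(IA_ix,A_iy)=0\qquad(x,y\in T),
$$
and the same holds for $J$ and $K$.
Let $L\subset T\oplus T\oplus T$ be the image of $x\mapsto(A_1x,A_2x,A_3x)$.
Then $L,IL,JL,KL$ are mutually orthogonal, so that $4\dim L\leq12$.
Hence some non-zero $z\in T$ is annihilated by all $A_i$.
By the Gauss equation every $R(x,y)$ annihilates $z$, and therefore the whole basis $z,Iz,Jz,Kz$.
\end{proof}

\begin{exam}
The Taub--NUT metric is non-flat and hyperk\"ahler.
Outside the origin it is
$$
ds^2=\frac{r+1}{r}\,dr^2+r(r+1)(\sigma_1^2+\sigma_2^2)+\frac{r}{r+1}\,\sigma_3^2\qquad(r>0).
$$
Here $\sigma_i$ are the left-invariant forms on $S^3$ such that $\frac14\sum\sigma_i^2$ is the metric of the unit sphere, and $\sigma_1^2+\sigma_2^2$ is the pullback of the metric of the unit $2$-sphere by the Hopf map $\pi$.
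An embedding in dimension $8$ is constructed in \cite{DT}.
We check that the ambient metric can be taken positive definite.
Consider
$$
(r,x)\longmapsto\left(2\sqrt{\frac{r}{r+1}}\;x,\ \ r\sqrt{\frac{r+2}{r+1}}\;\pi(x),\ \ f(r)\right)\in\R^4\times\R^3\times\R\qquad(x\in S^3).
$$
The coefficients of $\sigma_i^2$ agree with those of $ds^2$.
The coefficients of $dr^2$ agree if and only if
$$
f'(r)^2=\frac{4r^3+15r^2+24r+16}{4(r+1)^3(r+2)},
$$
and the right hand side is positive.
Combined with Proposition~\ref{Appl2}, this shows that the Taub--NUT metric on $r>0$ has class number exactly $4$.
\end{exam}

\end{document}
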